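\documentclass{amsart}
\usepackage[text={14cm,23cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathscr{O}_L}
\newcommand{\ooP}{\mathscr{O}_{L,P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
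\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\title{A $P$-adic Brauer--Siegel bound for Anderson $t$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lucas's class formula expresses the $P$-adic $L$-value of an Anderson $t$-module
through a determinant of $P$-adic logarithms of Taelman units. We prove that this
value is either zero or has valuation at most quadratic in the genus of the base
field, the height of the module and the degree of $P$, although the units may have
exponentially large height. The same bound holds, with no Leopoldt hypothesis, for
the torsion of the local points modulo the closure of the units. This is the
function field analogue of Gras's $p$-adic Brauer--Siegel conjecture, with exponent
$2$ in place of the conjectured $1$. For cyclotomic fields of prime conductor we
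reach the conjectured order up to a logarithm. The main tool is a Liouville
inequality of optimal order for polynomials in $P$-adic logarithms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The size of a $P$-adic $L$-value}
Taelman attached a unit module and a class module to a Drinfeld module \cite{T1}
and related them to a special $L$-value \cite{T3}. Fang \cite{Fang} extended this
class formula to Anderson $t$-modules. Its $P$-adic counterpart was obtained for
the Carlitz module over cyclotomic fields by Angl\`es and Taelman \cite{AT}, and
for all $t$-modules by Lucas \cite{Lu}.

The $\infty$-adic $L$-value has absolute value $1$. The $P$-adic one may vanish,
and it may also be non-zero and highly divisible by $P$. This article is about how
divisible it can be, which is the quantitative side of Leopoldt's problem.

For number fields, Gras has conjectured an answer \cite{Gr1},
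\cite[Conjecture 4.3]{Gr2}. Let $F$ be totally real, and let $\mathcal T_F$ be the
torsion subgroup of the Galois group of its maximal abelian $p$-ramified pro-$p$
extension. Under Leopoldt's conjecture, $\#\mathcal T_F$ is essentially the
$p$-part of the residue of the $p$-adic zeta function. Gras's \emph{$p$-adic
Brauer--Siegel conjecture} predicts that $\log\#\mathcal T_F=O(\log D_F)$ when $p$
and $[F:\mathbb Q]$ are fixed. The main obstacle is that units can have
logarithmic height as large as a power of the discriminant $D_F$. Even for real
quadratic fields, Liouville's inequality only gives a bound exponential in
$\log D_F$.

Taelman units present the same obstacle, the genus playing the role of $\log D_F$.
We show that a polynomial bound holds nevertheless.

\subsection{Main results}
Let $q$ be a power of a prime $p$, and put $A=\F_q[\theta]$, $K=\F_q(\theta)$ and
$K_\infty=\F_q((1/\theta))$. Fix a monic prime $P$ of $A$, with valuation $v_P$ and
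completion $A_P$. Let $L$ be an extension of $K$ of degree $n$ and genus $g$, with
ring of integers $\oo$. We write $L_\infty=L\otimes_KK_\infty$ and
$\ooP=\oo\otimes_AA_P$.

Let $E$ be an Anderson $t$-module of dimension $d$ over $\oo$, given by
\[
E_\theta=\sum_{i=0}^rE_{\theta,i}\tau^i,\qquad E_{\theta,i}\in\Mat_d(\oo),\qquad
(E_{\theta,0}-\theta)^d=0 .
\]
Its \emph{height} $h(E)$ is the least integer $h\geq1$ such that all the matrices
$\theta^{-h}E_{\theta,i}$ are integral at the places above $\infty$. The unit
module, its image and the class module are
\begin{gather*}
U(E;\oo)=\{\lambda\in\Lie_E(L_\infty)\mid\exp_E\lambda\in E(\oo)\},\qquad
\sU(E;\oo)=\exp_EU(E;\oo),\\
H(E;\oo)=E(L_\infty)/\bigl(E(\oo)+\exp_E\Lie_E(L_\infty)\bigr).
\end{gather*}
Let $L_P(E/\oo)$ be the value at $z=1$ of the $P$-adic $L$-series of
\cite[\S4.4]{Lu}. Denoting $P$-adic closure by a bar, we set
\[
\sT_P(E;\oo)=\text{the $A$-torsion submodule of }\ E(\ooP)\big/\overline{\sU(E;\oo)} .
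\]
The modules $\sT_P(E;\oo)$ and $H(E;\oo)$ correspond to the regulator part and the
class group part of $\mathcal T_F$.

\begin{thmA}[Theorem \ref{thm:main}]\label{A}
There is an effectively computable constant $C=C(q,d,r,n)$ such that, for all $L$,
$E$ and $P$ as above:
\begin{enumerate}
\item $\dim_{\F_q}\sT_P(E;\oo)+\dim_{\F_q}H(E;\oo)\leq C\,(g+h(E)+\deg P)^2$;
\item either $L_P(E/\oo)=0$, or
$\deg P\cdot v_P\bigl(L_P(E/\oo)\bigr)\leq C\,(g+h(E)+\deg P)^2$.
\end{enumerate}
\end{thmA}

The module $E$ need not be abelian, uniformizable or of good reduction, and $L/K$
may be inseparable. For abelian extensions we can also let the degree grow.

\begin{thmA}[Theorem \ref{thm:abelian} and Corollary \ref{cor:cyclo}]\label{B}
Fix $P$ and a $t$-module $E$ over $A$. Let $L/K$ be abelian, of degree prime to
$p$, and unramified outside $\ff\infty$, where $\ff\in A\setminus\{0\}$. Then both
bounds of Theorem \ref{A} can be replaced by
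\[
C(E,P)\,[L:K]\,(1+\deg\ff)^2 .
\]
For the cyclotomic fields of prime conductor and their maximal real subfields,
this is $O(g\log g)$.
\end{thmA}

The proofs rest on measuring points by the length of a formula for them. Suppose
that $L=K$ and $E_{\theta,0}=\theta$, a case to which all others reduce. Say that
$u\in E(A)$ has \emph{size at most $B$} if
\[
u=\sum_{j=0}^BE_{\theta^j}(\xi_j)\quad\text{with }\xi_j\in A^d,\ \deg\xi_j\leq B .
\]
The degree of such a point can be as large as $Bq^{rB}$. We show in Section
\ref{sec:infty} that $\sU(E;A)$ is generated by points of size at most $d\,h(E)$.
Theorems \ref{A} and \ref{B} then follow from the next result.

\begin{thmA}[Theorem \ref{thm:liouville}]\label{C}
In this situation let $B\geq\max(h(E),\deg P)$, and let $u_1,\dots,u_s$ be points
of size at most $B$. Let $y$ be the value, at the coordinates of the $P$-adic
logarithms of the $u_i$, of a polynomial of degree at most $D$ whose coefficients
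are elements of $A$ of degree at most $B^2$. If $y\neq0$, then
\[
\deg P\cdot v_P(y)\leq C(q,d,r,s,D)\,B^2 .
\]
\end{thmA}

In Section \ref{sec:appl} we deduce that a sufficiently deep congruence between
$P$-adic $L$-values of Drinfeld modules is an equality. We also show that the
exponent $2$ is optimal in Theorem \ref{C}, and that it cannot be lowered below
$1$ in Theorem \ref{A}.

\subsection{Some remarks}
For Drinfeld modules over $A$, Caruso, Gazda and Lucas \cite{CGL1} identified
$v_P(L_P)$ with the Wieferich order of a Taelman unit. Bounding this order by a
degree gives an estimate exponential in $h(E)+\deg P$. Bosser's lower bounds for
linear forms in Drinfeld logarithms \cite{Bo} also involve the heights of the
points. His appendix to \cite{AT} and the recent work of Matsuzuki \cite{Ma} give
qualitative independence results at finite places. We know of no earlier upper
bound for the valuation of a general regulator of rank greater than one.

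Theorem \ref{C} belongs to Mahler's method, which Denis \cite{De} applied to
Carlitz logarithms; see also \cite{Es}. In characteristic zero, and for fixed
Mahler functions, inequalities of Liouville type are due to Bell, Bugeaud and
Coons \cite{BBC} and to Adamczewski and Faverjon \cite{AF}. Here the functions
vary with $L$, $E$ and $P$, and the whole point is the dependence on them. We
obtain it from a Kronecker substitution and a dimension count.

We do not prove the linear bound, which would be the exact analogue of Gras's
conjecture. Nor do we determine when $L_P(E/\oo)$ vanishes. As reported in
\cite{CGL2}, the analogue of Leopoldt's conjecture is not true in general;
Theorem \ref{A}(1) holds whatever the defect is.

\section{Notation and background}

\subsection{Scalar modules}
Let $k$ be a finite extension of $\F_q$. For Theorems \ref{A} and \ref{C} the case
$k=\F_q$ is enough. Put $\delta=\deg P$ and
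\[
M=k[\theta]^m,\qquad M_\infty=k((1/\theta))^m,\qquad M_P=(k\otimes_{\F_q}A_P)^m .
\]
On these spaces $\tau$ is the continuous \emph{$k$-linear} substitution
$\theta\mapsto\theta^q$. The degree of a vector or a matrix is the largest degree
of an entry, and $v_P$ is the order of divisibility by $P$.

\begin{defi}
Let $m,r,h\geq1$ be integers. A \emph{scalar module} over $k[\theta]$ with
parameters $(m,r,h)$ is an operator
\[
\cE=\theta+\sum_{i=1}^r\Gamma_i\tau^i,\qquad
\Gamma_i\in\Mat_m(k[\theta]),\quad\deg\Gamma_i\leq h .
\]
A point $u\in M$ has \emph{size at most $B$} if $u=\sum_{j=0}^B\cE^j(\xi_j)$ with
$\xi_j\in M$ and $\deg\xi_j\leq B$.
\end{defi}

We let $t$ act on $M$, $M_\infty$ and $M_P$ through $\cE$, which makes them
$k[t]$-modules. There are unique series $\exp=\sum\alpha_j\tau^j$ and
$\log=\sum\beta_j\tau^j$ with $\alpha_0=\beta_0=1$,
$\exp\circ\,\theta=\cE\circ\exp$ and $\log\circ\,\cE=\theta\log$. Their
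coefficients satisfy
\begin{equation}\label{eq:rec}
(\theta^{q^j}-\theta)\alpha_j=\sum_{i\geq1}\Gamma_i\,\tau^i(\alpha_{j-i}),\qquad
(\theta-\theta^{q^j})\beta_j=\sum_{i\geq1}\beta_{j-i}\,\tau^{j-i}(\Gamma_i).
\end{equation}
Forgetting the action of $k$ turns $\cE$ into a $t$-module over $A$, so $\exp$
converges on $M_\infty$ \cite[Proposition 2.1.4]{An}. We define
\[
\sU(\cE)=M\cap\exp M_\infty,\qquad H(\cE)=M_\infty/(M+\exp M_\infty),
\]
and we let $\sT_P(\cE)$ be the $k[t]$-torsion submodule of
$M_P/\overline{\sU(\cE)}$.

\begin{lem}\label{lem:explog}
\begin{enumerate}
\item The map $\exp$ is a bijection of
$\sD=\{u\in M_\infty\mid\deg u\leq-h-1\}$ onto itself.
\item The series $\log$ defines a bijective isometry of $P^2M_P$, on which
$v_P(\log u-u)\geq2v_P(u)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction, \eqref{eq:rec} gives $\deg\alpha_j\leq(q^j-1)h$. It also gives
$v_P(\beta_j)\geq-j$, because $\theta-\theta^{q^j}$ is squarefree. Let $j\geq1$ and
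$u\neq0$. If $u\in\sD$, then $\deg(\alpha_j\tau^ju)\leq\deg u-(q^j-1)$. If
$u\in P^2M_P$, then
\[
v_P(\beta_j\tau^ju)\geq q^jv_P(u)-j\geq2v_P(u)-1>v_P(u).
\]
Each map is thus the identity plus an additive contraction of a complete group.
\end{proof}

Let $\Delta_j$ be the characteristic polynomial of $\cE$ on the $k$-vector space
$M/P^jM$. It has degree $mj\delta$, and we regard it as an element of $k[\theta]$
unless another argument is shown. For $u\in M_P$ set
\[
\Log u=\Delta_2^{-1}\log\bigl(\Delta_2(\cE)u\bigr).
\]
This is the unique $k$-linear extension of $\log$ such that
$\Log(\cE u)=\theta\Log u$. Its kernel consists of the torsion points.

\subsection{Restriction of scalars}
Let $E$ and $L$ be as in the Introduction. Let $\mu$ be the least power of $q$ with
$\mu\geq d$. Put $\theta'=\theta^\mu$, $A'=\F_q[\theta']$ and $P'=P(\theta')=P^\mu$.
Then $P'$ is a prime of $A'$ of degree $\delta$, and the constant term of
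$E_{\theta'}$ is the scalar $\theta'$.

\begin{lem}\label{lem:res}
In a suitable $A'$-basis of $\oo^d$, the operator $E_{\theta'}$ is a scalar module
$\cE$ over $A'$ with parameters $(\mu dn,\mu r,h)$, where
$h\leq C(q,d,r,n)(g+h(E))$. This basis identifies $\sU(E;\oo)$, $H(E;\oo)$ and
$\sT_P(E;\oo)$ with $\sU(\cE)$, $H(\cE)$ and $\sT_{P'}(\cE)$.
\end{lem}

\begin{proof}
Let $\cX$ be the smooth projective curve with function field $L$, and let
$\pi:\cX\to\PP^1$ be the map of degree $\mu n$ given by $\theta'$. Write
$\pi_*\cO_\cX=\bigoplus_i\cO(-\epsilon_i)$. The $\epsilon_i$ are non-negative, since
$\pi^*\cO(-1)$ has no non-zero section. Comparing Euler characteristics gives
$\sum\epsilon_i\leq n(\mu+g)$.

For $c\in L^\times$ let $\|c\|$ be the least integer $j$ such that $\theta'^{-j}c$
is integral above $\infty$. The splitting provides an $A'$-basis $(b_i)$ of $\oo$
with $\|\sum c_ib_i\|=\max(\deg_{\theta'}c_i+\epsilon_i)$. In this basis the map
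$w\mapsto cw^{q^j}$ is $\Gamma\tau^j$, where the columns of $\Gamma$ are the
coordinates of the $cb_i^{q^j}$. Hence $\deg\Gamma\leq\|c\|+q^jn(\mu+g)$. In
$E_{\theta'}=E_\theta^\mu$ we have $j\leq\mu r$ and $\|c\|\leq\mu q^{\mu r}h(E)$,
which proves the first assertion.

The basis identifies $\oo^d$, $L_\infty^d$ and $\ooP^d$ with $M$, $M_\infty$ and
$M_{P'}$. By uniqueness it carries $\exp_E$ and $\log_E$ to $\exp$ and $\log$.
Finally $A$-torsion and $A'$-torsion coincide, because $a^\mu\in A'$ for all
$a\in A$.
\end{proof}

\subsection{The class formula}
We recall the result of \cite[\S4.6]{Lu}. The series $\log_E$ extends to an
$A$-linear map $\Log_{E,P}$ from $E(\ooP)$ to $\Lie_E(\ooP)\otimes_AK$. The modules
$U(E;\oo)$ and $\Lie_E(\oo)$ are free over $A$ of rank $dn$. Let $V$ be a submodule
of finite index of $U(E;\oo)$, with basis $(\lambda_i)$. Up to a factor in
$\F_q^\times$, its regulator $R_P(V)$ is the determinant of the vectors
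$\Log_{E,P}(\exp_E\lambda_i)$ in an $A$-basis of $\Lie_E(\oo)$. Writing $[\,\cdot\,]_A$
for the monic generator of the Fitting ideal, Lucas's formula is
\begin{equation}\label{eq:class}
\frac{[\Lie_E(\oo/P\oo)]_A}{[E(\oo/P\oo)]_A}\;L_P(E/\oo)
=R_P\bigl(U(E;\oo)\bigr)\,[H(E;\oo)]_A .
\end{equation}

\begin{lem}\label{lem:LT}
If $L_P(E/\oo)\neq0$, then
\[
\delta\,v_P\bigl(L_P(E/\oo)\bigr)\leq
\dim_{\F_q}\sT_P(E;\oo)+\dim_{\F_q}H(E;\oo)+3\mu dn\delta .
\]
\end{lem}

\begin{proof}
Let $\Omega=P'^2\ooP^d$, an open submodule of codimension $2\mu dn\delta$. Put
$\sU_2=\sU(E;\oo)\cap\Omega$, and let $V$ be its inverse image in $U(E;\oo)$. Then
$V$ has finite index, so $R_P(V)$ is the product of $R_P(U(E;\oo))$ by a non-zero
element of $A$. In particular $R_P(V)\neq0$.

The closure of $\log_E\sU_2$ is its $A_P$-span in $\Lie_E(\ooP)$, and so has
codimension $\delta\,v_P(R_P(V))$. By Lemma \ref{lem:explog}(2), the module
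$\Omega/\overline{\sU_2}$ is finite, of dimension
$\delta\,v_P(R_P(V))-2\mu dn\delta$. As $\Omega$ is open,
$\overline{\sU_2}=\overline{\sU(E;\oo)}\cap\Omega$, and this finite module embeds
in $\sT_P(E;\oo)$. We conclude by \eqref{eq:class}, whose denominator has degree
$dn\delta$.
\end{proof}

\section{The $\infty$-adic case}\label{sec:infty}

From now on $\cE$ is a scalar module over $k[\theta]$ with parameters $(m,r,h)$. We
describe its units by a two-term complex, in the manner of Taelman \cite{T1,T2},
and keep track of degrees. The outcome is an analogue of the compact
representations of quadratic units of Buchmann, Thiel and Williams \cite{BTW}.

\begin{prop}\label{prop:units}
We have $\dim_kH(\cE)\leq mh$. The $k[t]$-module $\sU(\cE)$ is generated by $m$
points of size at most $mh$.
\end{prop}

\begin{proof}
The space $W=M_\infty/(M+\sD)$ has dimension $mh$. By Lemma \ref{lem:explog}(1),
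$H(\cE)$ is a quotient of $W$.

Let $V$ be the space of vectors with entries in the $k$-span of
$\theta^{-1},\dots,\theta^{-h-1}$. Then
\begin{equation}\label{eq:dec}
M_\infty=M\oplus V\oplus\theta^{-1}\sD,\qquad\cE M\subseteq M,\qquad
\cE(\theta^{-1}\sD)\subseteq\sD .
\end{equation}
Write $M_\infty[t]=k[t]\otimes_kM_\infty$, with $\cE$ acting on coefficients, and
consider
\[
\ev:M_\infty[t]\longrightarrow M_\infty,\qquad
\sum t^jw_j\longmapsto\sum\cE^j(w_j).
\]
This map is onto, with kernel $(t-\cE)M_\infty[t]$. Since
$M_\infty=\sum_j\theta^j\sD$, Lemma \ref{lem:explog}(1) gives
$\ev(\sD[t])=\exp M_\infty$. Let $\psi:V[t]\to W[t]$ be induced by $t-\cE$. By
\eqref{eq:dec}, its cokernel is
\[
M_\infty[t]\big/\bigl(M[t]+\sD[t]+(t-\cE)M_\infty[t]\bigr)\simeq H(\cE),
\]
which is finite. So $\ker\psi$ has rank $m(h+1)-mh=m$.

For $Y\in\ker\psi$, write $(t-\cE)Y=X+b$ with $X\in M[t]$ and $b\in\sD[t]$. Then
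$\ev X=-\ev b$ lies in $\sU(\cE)$. We claim that the $k[t]$-linear map
$Y\mapsto\ev X$ is onto $\sU(\cE)$. Let $u\in\sU(\cE)$, and choose $b\in\sD[t]$ with
$u=\ev b$. Then $u-b=(t-\cE)(Y_0+Y+Y_1)$, where the three terms lie in $M[t]$,
$V[t]$ and $\theta^{-1}\sD[t]$. Thus
\[
(t-\cE)Y=\bigl(u-(t-\cE)Y_0\bigr)-\bigl(b+(t-\cE)Y_1\bigr),
\]
so $Y$ belongs to $\ker\psi$ and maps to $u$.

The vector $X$ is the polynomial part, with respect to $\theta$, of $-\cE Y$.
Therefore $\deg_\theta X\leq h$ and $\deg_tX\leq\deg_tY$. It remains to find a
basis of $\ker\psi$ of degree at most $mh$ in $t$. The matrix of $\psi$ has entries
of degree at most one, so $\psi$ extends to a map $\cO^{m(h+1)}\to\cO(1)^{mh}$ on
$\PP^1_k$. Its kernel is $\bigoplus_{i=1}^m\cO(-c_i)$ with $c_i\geq0$. Its image
has full rank, hence degree at most $mh$. So $\sum c_i\leq mh$, and the inclusions
$\cO(-c_i)\to\cO^{m(h+1)}$ give the required basis.
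\end{proof}

\section{The $P$-adic case}

Let $e=\gcd(\delta,[k:\F_q])$. There are $e$ primes of $k[\theta]$ above $P$, each
of degree $\delta/e$. We fix one of them, $\fp$. The completion of $k(\theta)$ at
$\fp$ is $\cK=k'((\theta-\zeta))$, where $\zeta$ is a root of $\fp$ and
$k'=k(\zeta)$ contains all the roots of $P$. Let $v$ be the valuation of $\cK$, so
that $v(P)=1$. We write $\Log_\fp u\in\cK^m$ for the component of $\Log u$ at $\fp$.

\subsection{Generating functions}
Let $x$ be a new variable, and put
\[
\cR=\varprojlim_j\,k(\theta)[x]/P(x)^j .
\]
Let $\varphi$ be the continuous $k(\theta)$-algebra endomorphism $x\mapsto x^q$ of
$\cR$, and let $\cE_x=x+\sum_i\Gamma_i(x)\varphi^i$. The determinant of
$\theta-\cE_x$ on $(\cR/P(x)^j)^m$ is $\Delta_j\neq0$. So for each
$X\in k[\theta,x]^m$ there is a unique $F_X\in\cR^m$ with $(\theta-\cE_x)F_X=X$,
that is,
\begin{equation}\label{eq:mahler}
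(\theta-x)F_X=X+\sum_{i=1}^r\Gamma_i(x)\,\varphi^iF_X .
\end{equation}
This is a $P$-adic form of Anderson's generating function \cite{An}, regarded as a
Mahler function of $x$.

\begin{defi}
An element $G\in\cR$ has \emph{type $(a,b)$} if, for every $j\geq1$, the product
$\Delta_j^aG$ is congruent modulo $P(x)^j$ to an element of $k[\theta,x]$ of degree
at most $amj\delta+b$ in $\theta$.
\end{defi}

The elements of type $(a,b)$ form a $k[x]$-module stable under $\varphi$, which
grows with $a$ and $b$. Types add under multiplication. By Cramer's rule, the
coordinates of $F_X$ have type $(1,\deg_\theta X)$.

At a root $\eta$ of $P$, an element $G\in\cR$ has a Taylor expansion
$\sum_jG_j(x-\eta)^j$ with $G_j\in k'(\theta)$. Let $\ord_\eta G$ be its order,
possibly infinite. The expansion of $\varphi G$ at $\eta$ is obtained from that of
$G$ at $\eta^q$ by substituting $(x-\eta)^q$ for $x-\eta^q$. Since $\eta$ and
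$\eta^{q^e}$ are conjugate over $k$, we get
\begin{equation}\label{eq:ord}
\ord_\eta(\varphi^eG)=q^e\ord_\eta G .
\end{equation}

\begin{lem}\label{lem:eval}
Let $G$ have type $(a,b)$, and let $\ell\geq1$ satisfy $q^\ell>ame$. Expand $G$ at
$\eta=\zeta^{q^\ell}$ and put $\nu=\ord_\eta G$. Then the series
\[
G(\theta^{q^\ell}):=\sum_jG_j\,(\theta-\zeta)^{jq^\ell}
\]
converges in $\cK$, and:
\begin{enumerate}
\item $v(G(\theta^{q^\ell}))\geq\nu(q^\ell-ame)-ame$;
\item if $\nu<\infty$ and $q^\ell>b+3am\delta(\nu+1)$, then
$v(G(\theta^{q^\ell}))<(\nu+1)q^\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The product $\Delta_{j+1}^aG_j$ is an element of $k'[\theta]$ of degree at most
$am(j+1)\delta+b$. Moreover $v(\Delta_{j+1})\leq\deg\Delta_{j+1}/\deg\fp=me(j+1)$.
Hence, if $G_j\neq0$,
\[
-ame(j+1)\leq v(G_j)\leq am(j+1)\delta+b .
\]
The left inequality gives the convergence and (1). Under the hypothesis of (2),
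the term of index $\nu$ has valuation at most
\[
\nu q^\ell+am\delta(\nu+1)+b<(\nu+1)q^\ell-2am\delta(\nu+1).
\]
Every later term has valuation at least $(\nu+1)q^\ell-ame(\nu+2)$, which is at
least the right-hand side. So the term of index $\nu$ dominates.
\end{proof}

Evaluation at $\theta^{q^\ell}$ is the usual one on polynomials. It respects sums
and products of convergent series, and
$(\varphi G)(\theta^{q^\ell})=G(\theta^{q^{\ell+1}})$.

\subsection{The $P$-adic logarithm as a special value}
Let $X\in k[\theta,x]^m$. For $q^\ell>me$ put $y_\ell=F_X(\theta^{q^\ell})\in\cK^m$.
By \eqref{eq:mahler},
\begin{equation}\label{eq:y}
(\theta-\theta^{q^\ell})\,y_\ell
=X(\theta,\theta^{q^\ell})+\sum_{i=1}^r\Gamma_i(\theta^{q^\ell})\,y_{\ell+i}.
\end{equation}
We use \eqref{eq:y} to define $y_\ell$ for all $\ell\geq1$, by descending induction.

\begin{prop}\label{prop:log}
Let $u=\sum_j\cE^j(\xi_j)$ with $\xi_j\in M$, and let $X=\sum_j\theta^j\xi_j(x)$.
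Then
\[
\Log_\fp u=X(\theta,\theta)+\sum_{i=1}^r\Gamma_i(\theta)\,y_i .
\]
\end{prop}

\begin{proof}
Denote the right-hand side by $\Lambda(X)$. It is $k[\theta]$-linear in $X$. If
$X=(\theta-\cE_x)Z$ with $Z\in k[\theta,x]^m$, then $F_X=Z$ and
$y_\ell=Z(\theta,\theta^{q^\ell})$ for all $\ell\geq1$, whence $\Lambda(X)=0$. The
vector $X$ of the statement is congruent to $u(x)$ modulo
$(\theta-\cE_x)k[\theta,x]^m$. Hence $\Lambda(X)=\lambda(u)$, where
$\lambda(u):=\Lambda(u(x))$ is $k$-linear and satisfies
$\lambda(\cE u)=\theta\lambda(u)$. It is now enough to prove that $\lambda=\Log_\fp$
on $P^2M$.

Let $w\in P^jM$ with $j\geq2$, and take $X=w(x)$. Then $F_X\equiv0$ modulo $P(x)^j$.
Lemma \ref{lem:eval}(1) gives $v(y_\ell)\geq2j-me$ when $q^\ell\geq me+2$. For all
$\ell\geq1$ we have $v(w(\theta^{q^\ell}))\geq2j$ and
$v(\theta-\theta^{q^\ell})\leq1$. So \eqref{eq:y} gives $v(y_\ell)\geq2j-c$ for all
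$\ell\geq1$, with $c\geq1$ independent of $j$ and $w$. Thus
$v(\lambda(w)-w)\geq2j-c$, and by Lemma \ref{lem:explog}(2),
\[
v\bigl(\lambda(w)-\Log_\fp w\bigr)\geq2j-c .
\]
Now let $u\in P^2M$. The point $w=P(\cE)^ju$ lies in $P^jM$, because $\log$ is an
isometry. It satisfies $\lambda(w)-\Log_\fp w=P^j(\lambda(u)-\Log_\fp u)$. Hence
$v(\lambda(u)-\Log_\fp u)\geq j-c$ for every $j\geq2$.
\end{proof}

\subsection{A zero estimate}
Fix an integer $B\geq\max(h,\delta)$ and points $u_1,\dots,u_s\in M$ of size at most
$B$. Let $X_1,\dots,X_s$ be the associated vectors of Proposition \ref{prop:log}.
They have degree at most $B$ in $\theta$ and in $x$. Put $N=smr$, and let
$\mathbf f\in\cR^N$ list the coordinates of the $\varphi^iF_{X_j}$ for $0\leq i<r$
and $1\leq j\leq s$. These coordinates have type $(1,B)$. By \eqref{eq:mahler},
\begin{equation}\label{eq:system}
(\theta-x)\,\mathbf f=\mathbf b+\mathbf A\,\varphi\mathbf f ,
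\end{equation}
where the entries of the vector $\mathbf b$ and of the matrix $\mathbf A$ lie in
$k[\theta,x]$ and have degree at most $B$ in $x$. The next lemma is the usual
bound for the order of a solution of a linear Mahler equation, with the dependence
on $B$ made explicit.

\begin{lem}\label{lem:zero}
Let $a\geq1$, $\rho=\binom{a+N}N$ and $C_1=4ae\rho q^{e\rho}+1$. Let
$S\in k(\theta)[x,Y_1,\dots,Y_N]$ have degree at most $3aB$ in $x$ and total degree
at most $a$ in $Y$. Let $\eta$ be a root of $P$. If $\nu=\ord_\eta S(x,\mathbf f)$
is finite, then $\delta(\nu+1)\leq C_1B$.
\end{lem}

\begin{proof}
Let $\cV_j(T)$ be the $k(\theta)$-span of the products of $x^i$, for $0\leq i\leq T$,
with the $\rho$ monomials of degree at most $a$ in $\varphi^j\mathbf f$. Applying
$\varphi^j$ to \eqref{eq:system} shows that
\[
(\theta-x^{q^j})^a\,\cV_j(T)\subseteq\cV_{j+1}(T+aq^jB).
\]
Put $G=S(x,\mathbf f)$, so that $\varphi^{ei}G\in\cV_{ei}(3aq^{ei}B)$. It follows that
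\[
\varphi^{ei}G\cdot\prod_{0\leq j<e\rho}(\theta-x^{q^j})^a\ \in\
\cV_{e\rho}(4aq^{e\rho}B)\qquad(0\leq i\leq\rho).
\]
These $\rho+1$ elements are combinations of the same $\rho$ monomials, and the
product over $j$ is a unit of $\cR$. Cramer's rule gives $c_i\in k(\theta)[x]$, not
all zero and of degree at most $4a\rho q^{e\rho}B$, such that
$\sum_ic_i\,\varphi^{ei}G=0$.

By \eqref{eq:ord}, a term with $c_i\neq0$ has finite order
$\ord_\eta c_i+q^{ei}\nu$. Two such terms, of indices $i<j$, must have the same
order. Then $\nu\leq(q^{ej}-q^{ei})\nu\leq\ord_\eta c_i$. Since $\eta$ is separable
of degree $\delta/e$ over $k(\theta)$, we have
$\delta\ord_\eta c_i\leq e\deg c_i\leq(C_1-1)B$. We conclude with $\delta\leq B$.
\end{proof}

\subsection{A Liouville inequality}
The idea is to find a finite-dimensional space of values which is almost stable
under multiplication by the number to be estimated. On a subspace of half the
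dimension, the valuation can be read from the first Taylor coefficient of a
function.

\begin{thm}\label{thm:liouville}
Let $B\geq\max(h,\delta)$ and $D\geq1$ be integers, and let $u_1,\dots,u_s\in M$ have
size at most $B$. Let $\Phi$ be a polynomial in $sm$ variables, of total degree at
most $D$, with coefficients in $k[\theta]$ of degree at most $B^2$. If
$y=\Phi(\Log_\fp u_1,\dots,\Log_\fp u_s)$ is non-zero, then
\[
\delta\,v(y)\leq CB^2,
\]
where $C$ is effectively computable and depends only on $q,m,r,e,s$ and $D$.
\end{thm}

\begin{proof}
\underline{Step 1}: parameters. Let $J\geq2$ be the least integer such that
\begin{equation}\label{eq:J}
2^{J-1}>J\binom{JD+N}{N}.
\end{equation}
Put $a=JD$, take $C_1$ from Lemma \ref{lem:zero}, and put $C_2=2a(1+3mC_1)$. Choose
$\ell$ with
\[
C_2B<q^\ell\leq qC_2B ,
\]
and put $T=3DBq^\ell$. Note that $q^\ell>B$ and $q^\ell>ame$. Let
$\mathbf y=\mathbf f(\theta^{q^\ell})\in\cK^N$. This vector lists the coordinates of
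$y_\ell,\dots,y_{\ell+r-1}$ for each of the $s$ points. By Lemma \ref{lem:eval}(1),
they have valuation at least $-me$.

\smallskip\noindent
\underline{Step 2}: expressing $y$ in terms of $\mathbf y$. Consider one of the
points $u_i$. By Proposition \ref{prop:log}, $\Log_\fp u_i$ is a linear function of
$(y_1,\dots,y_r,1)$ with coefficients in $k[\theta]$ of degree at most $2B$. By
\eqref{eq:y}, the vector $(\theta-\theta^{q^j})(y_j,\dots,y_{j+r-1},1)$ is a linear
function of $(y_{j+1},\dots,y_{j+r},1)$ with coefficients of degree at most $2Bq^j$.

Let $\Pi=\prod_{1\leq j<\ell}(\theta-\theta^{q^j})$. Then $\Pi$ and the coordinates
of $\Pi\Log_\fp u_i$ are polynomials of degree at most one in $\mathbf y$, with
coefficients in $k[\theta]$ of degree at most $2Bq^\ell$. Therefore $y'=\Pi^Dy$ is a
polynomial of degree at most $D$ in $\mathbf y$, with coefficients of degree at most
$B^2+2DBq^\ell\leq T$. We have $y'\neq0$ and $v(y)\leq v(y')$.

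\smallskip\noindent
\underline{Step 3}: an almost stable space. For $1\leq j\leq J$, let
$\cW_j\subset\cK$ be the $k$-span of the elements
\[
\theta^i\,\mathbf y^\alpha,\qquad 0\leq i<jT,\quad|\alpha|\leq jD .
\]
Then $y'\cW_j\subseteq\cW_{j+1}$. We have $\dim\cW_1\geq T$ and
$\dim\cW_J\leq JT\binom{JD+N}N$. By \eqref{eq:J}, there is an index $j<J$ with
\[
\dim(y'\cW_j)=\dim\cW_j>\tfrac12\dim\cW_{j+1}.
\]

\smallskip\noindent
\underline{Step 4}: a subspace of half the dimension. Each integer in $[0,(j+1)T)$
can be written $i+i'q^\ell$ with $0\leq i<q^\ell$ and $0\leq i'<3(j+1)DB$. Put
$\kappa=\lceil q^\ell/2\rceil$, and let $\cW'\subseteq\cW_{j+1}$ be spanned by the
generators $\theta^{i+i'q^\ell}\mathbf y^\alpha$ with $i<\kappa$. Then
$\cW_{j+1}\subseteq\cW'+\theta^\kappa\cW'$, so
\[
\dim\cW'\geq\tfrac12\dim\cW_{j+1}.
\]
Together with Step 3, this gives a non-zero $w\in\cW_j$ such that $y'w\in\cW'$.

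\smallskip\noindent
\underline{Step 5}: the valuation of $y'w$. Write $y'w$ as a $k$-linear combination
of the generators of $\cW'$, and replace each $\theta^{i+i'q^\ell}\mathbf y^\alpha$ by
$\theta^ix^{i'}\mathbf f^\alpha$. We obtain $G\in\cR$, of type $(a,b)$ with
$b=aB+q^\ell/2$, such that $G(\theta^{q^\ell})=y'w$. As this value is non-zero, the
order $\nu$ of $G$ at $\zeta^{q^\ell}$ is finite. Since $i'\leq3aB$, Lemma
\ref{lem:zero} gives $\delta(\nu+1)\leq C_1B$. Hence
\[
b+3am\delta(\nu+1)\leq\tfrac12q^\ell+\tfrac12C_2B<q^\ell ,
\]
and Lemma \ref{lem:eval}(2) yields
$\delta\,v(y'w)<\delta(\nu+1)q^\ell\leq qC_1C_2B^2$. Finally $v(w)\geq-ame$ and
$\delta\leq B^2$, so $\delta\,v(y)\leq(qC_1C_2+ame)B^2$.
\end{proof}

\subsection{The Brauer--Siegel bound}

\begin{prop}\label{prop:torsion}
We have $\dim_k\sT_P(\cE)\leq C(h+\delta)^2$, where $C$ is effectively computable and
depends only on $q,m,r$ and $e$.
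\end{prop}

\begin{proof}
Put $\sU_2=\sU(\cE)\cap P^2M_P$. The module $P^2M_P/\overline{\sU_2}$ embeds in
$M_P/\overline{\sU(\cE)}$ with codimension at most $2m\delta$. By Lemma
\ref{lem:explog}(2), the logarithm embeds it in $M_P/\overline{\log\sU_2}$, where
$t$ now acts as multiplication by $\theta$. The latter module is the product, over
the primes $\fp\mid P$, of the modules $\cO_\fp^m/\Sigma_\fp$. Here $\cO_\fp$ is the
valuation ring of $\cK$, and $\Sigma_\fp$ is the $\cO_\fp$-span of $\Log_\fp\sU_2$.

Let $u_1,\dots,u_m$ be the generators given by Proposition \ref{prop:units}. The
vectors $\Delta_2\Log_\fp u_i$ belong to $\Sigma_\fp$ and span the same $\cK$-vector
space as $\Sigma_\fp$. Let $s$ be its dimension. If $s=0$, then
$\cO_\fp^m/\Sigma_\fp$ has no torsion. Otherwise the matrix of the $\Log_\fp u_i$ has a
non-zero minor $y$ of order $s$. By the theory of elementary divisors, the torsion
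of $\cO_\fp^m/\Sigma_\fp$ has length at most
\[
v(\Delta_2^sy)\leq2m^2e+v(y).
\]
Theorem \ref{thm:liouville}, with $B=m(h+\delta)$ and $D=m$, gives
$\delta\,v(y)\leq C(h+\delta)^2$. There are $e$ primes $\fp$, each with residue field
of degree $\delta/e$ over $k$, and the result follows.
\end{proof}

\begin{thm}\label{thm:main}
Let $E$, $L$ and $P$ be as in the Introduction. There is an effectively computable
constant $C=C(q,d,r,n)$ such that
\[
\dim_{\F_q}\sT_P(E;\oo)+\dim_{\F_q}H(E;\oo)\leq C\,(g+h(E)+\deg P)^2 .
\]
If $L_P(E/\oo)\neq0$, the same bound holds for $\deg P\cdot v_P(L_P(E/\oo))$.
\end{thm}

\begin{proof}
Apply Propositions \ref{prop:units} and \ref{prop:torsion} to the scalar module of
Lemma \ref{lem:res} and the prime $P'$, with $k=\F_q$ and $e=1$. The second
assertion follows from the first by Lemma \ref{lem:LT}, after enlarging $C$.
\end{proof}

\section{The abelian setting}

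The constant of Proposition \ref{prop:torsion} depends on $k$ only through
$e\leq\deg P$. We can therefore treat the characters of an abelian extension one
at a time, whatever their order.

\begin{thm}\label{thm:abelian}
Let $E$ be an Anderson $t$-module over $A$ and $P$ a prime of $A$. There is a
constant $C=C(E,P)$ with the following property. If $L/K$ is abelian of degree
prime to $p$ and unramified outside $\ff\infty$, then
\[
\dim_{\F_q}\sT_P(E;\oo)+\dim_{\F_q}H(E;\oo)\leq C\,[L:K]\,(1+\deg\ff)^2 .
\]
If $L_P(E/\oo)\neq0$, the same bound holds for $\deg P\cdot v_P(L_P(E/\oo))$.
\end{thm}

\begin{proof}
Let $k$ contain the roots of unity of order $[L:K]$, and let $\pi:\cX\to\PP^1$ now be
given by $\theta$. By the normal basis theorem,
$k\otimes\pi_*\cO_\cX=\bigoplus_\chi\mathscr L_\chi$, where $\chi$ runs through the
characters $\operatorname{Gal}(L/K)\to k^\times$ and the $\mathscr L_\chi$ are line
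bundles. Write $\mathscr L_\chi\simeq\cO(-\epsilon_\chi)$, with $\epsilon_\chi\geq0$.

The trace form gives an injection
$\mathscr L_\chi\to\mathscr L_{\chi^{-1}}^\vee$. Since $L/K$ is tame, its cokernel
is killed by the ideal of the reduced branch divisor. Hence
$\epsilon_\chi+\epsilon_{\chi^{-1}}\leq1+\deg\ff$.

Let $\omega_\chi$ generate $\mathscr L_\chi$ over $k[\theta]$, so that
$\theta^{-\epsilon_\chi}\omega_\chi$ generates it at $\infty$. The $k$-linear
Frobenius $\tau$ of $k\otimes L$ commutes with the Galois group and preserves
integrality. So $\tau\omega_\chi=\gamma_\chi\omega_\chi$ with
\[
\gamma_\chi\in k[\theta],\qquad
\deg\gamma_\chi\leq(q-1)\epsilon_\chi\leq(q-1)(1+\deg\ff).
\]
On the $\chi$-component $k[\theta]^d\omega_\chi$ of $k\otimes\oo^d$, the operator
$E_\theta$ acts as $\sum_iE_{\theta,i}(\gamma_\chi\tau)^i$. Take its $\mu$-th power
and use the basis $1,\theta,\dots,\theta^{\mu-1}$ of $k[\theta]$ over $k[\theta']$.
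This gives a scalar module $\cE_\chi$ over $k[\theta']$ with parameters
$(\mu d,\mu r,h)$, where $h\leq C(E)(1+\deg\ff)$.

The exponential and the closure are compatible with the finite extension
$k\otimes_{\F_q}-$ and with the decomposition by characters. So is torsion, because
every non-zero element of $k[\theta']$ divides a non-zero element of $A'$. Thus
\[
k\otimes\sT_P(E;\oo)=\bigoplus_\chi\sT_{P'}(\cE_\chi),\qquad
k\otimes H(E;\oo)=\bigoplus_\chi H(\cE_\chi).
\]
Propositions \ref{prop:units} and \ref{prop:torsion} give the first assertion, and
Lemma \ref{lem:LT} the second.
\end{proof}

\begin{cor}\label{cor:cyclo}
Let $L$ be the Carlitz cyclotomic field of prime conductor $\ff$, or its maximal
real subfield. As $\deg\ff\to\infty$, the bound of Theorem \ref{thm:abelian} is
$O(g\log g)$.
\end{cor}

\begin{proof}
The degree $n=[L:K]$ is prime to $p$ and at least $q^{\deg\ff-1}$, and $\ff$ is
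totally ramified. The Riemann--Hurwitz formula gives $2g-2\geq(n-1)\deg\ff-2n$. So
$n\deg\ff=O(g)$ and $\deg\ff=O(\log g)$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Congruences between $P$-adic $L$-values}
By Theorem \ref{thm:main}, the vanishing of $L_P(E/\oo)$ can be read from a number
of $P$-adic digits that is known in advance. For Drinfeld modules, the same is
true of any polynomial relation.

\begin{cor}
For $1\leq i\leq s$, let $\phi_i$ be a Drinfeld module of rank at most $r$ over
$\mathscr O_{L_i}$, where $L_i$ has genus $g_i$ and degree at most $n$ over $K$. Let
$B\geq g_i+h(\phi_i)+\deg P$ for all $i$. Let $\Phi\in A[Y_1,\dots,Y_s]$ have total
degree at most $D$ and coefficients of degree at most $B^2$. Then
\[
y=\Phi\bigl(L_P(\phi_1/\mathscr O_{L_1}),\dots,L_P(\phi_s/\mathscr O_{L_s})\bigr)
\]
is either zero or satisfies $\deg P\cdot v_P(y)\leq C(q,r,n,s,D)\,B^2$.
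\end{cor}

\begin{proof}
We may omit the indices whose $L$-value is zero. Here $\mu=1$, so Lemma
\ref{lem:res} gives scalar modules $\cE_i$ over $A$. As the regulator of $\phi_i$ is
non-zero, the exponential is injective on its unit module. The generators in
Proposition \ref{prop:units} are therefore the images of a basis. By
\eqref{eq:class}, the $L$-value is the determinant of their logarithms multiplied by
a quotient of two polynomials of degree $O(B)$. Clearing denominators does not
decrease $v_P(y)$, and Theorem \ref{thm:liouville} applies to $\bigoplus_i\cE_i$.
\end{proof}

\subsection{Lower bounds}
Let $\mathbf C$ be the Carlitz module, given by $\mathbf C_\theta=\theta+\tau$. We
keep $P$ fixed.

\begin{prop}
For every large integer $B$ there is a point $u\in\mathbf C(A)$ of size at most $B$
with $\Log u\neq0$ and $\delta\,v_P(\Log u)\geq B^2/3-\delta$.
\end{prop}

\begin{proof}
The points $\mathbf C_{\theta^j}(\theta^i)$ with $0\leq j\leq B$, $2\leq i\leq B$ and
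$q\nmid i$ have distinct degrees $iq^j$. For large $B$ they span an $\F_q$-vector
space of dimension greater than $B^2/3$, whose elements have size at most $B$. This
space contains a non-zero multiple $u$ of $P^{\lfloor B^2/(3\delta)\rfloor}$. By
Lemma \ref{lem:explog}(2), $v_P(\Log u)=v_P(u)$.
\end{proof}

\begin{prop}
Suppose that $q>2$. There are cyclic extensions $L/K$ of degree $p$ and of
arbitrarily large genus $g$ such that $L_P(\mathbf C/\oo)\neq0$ and
\[
\delta\,v_P\bigl(L_P(\mathbf C/\oo)\bigr)\geq g/3-O(1).
\]
\end{prop}

\begin{proof}
Since $q>2$, the Carlitz period is not in $K_\infty$. So $\sU(\mathbf C;A)$ is free
of rank one, and $L_P(\mathbf C/A)\neq0$ by \eqref{eq:class}.

By Weil's estimate for primes in arithmetic progressions, for large $j$ there is a
monic prime $Q\equiv1\pmod{P^j}$ of degree $3j\delta$. Let $L=K(w)$ with
$w^p-w=1/Q$. Only $Q$ ramifies in $L$, and $g=(p-1)(\deg Q-1)$. The $P$-adic
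$L$-series of $\mathbf C$ over $\oo$ is
\[
\prod_{\mathfrak q\nmid P}
\bigl(1-z^{\deg\mathrm N\mathfrak q}/\mathrm N\mathfrak q\bigr)^{-1},
\]
where $\mathfrak q$ runs through the primes of $\oo$ and $\mathrm N\mathfrak q$ is
the monic generator of the norm; see \cite[\S4.4]{Lu}. A prime $Q_1\neq P,Q$ of $A$,
whether split or inert, contributes $(1-z^{\deg Q_1}/Q_1)^{-p}$. The prime $Q$
contributes $(1-z^{\deg Q}/Q)^{-1}$. At $z=1$ we get
\[
L_P(\mathbf C/\oo)=L_P(\mathbf C/A)^p\,(1-1/Q)^{p-1}.
\]
This is non-zero, of valuation at least $(p-1)j-O(1)$.
\end{proof}

The best exponent in Theorem \ref{thm:main} thus lies between $1$ and $2$. Since
Theorem \ref{thm:liouville} is of optimal order, an improvement would have to use
more about Taelman units than their size.

\begin{ques}
Does Theorem \ref{thm:main} hold with $C\,(g+h(E)+\deg P)$ as the upper bound?
\end{ques}

\end{document}
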